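\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\coker}{coker}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Om}{\Omega}
\newcommand{\tint}{{\textstyle\int}}

\numberwithin{equation}{section}

\title{The Batalin-Vilkovisky cohomology of the spinning particle\\
  by reduction to the light-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

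\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Getzler's theorem on the classical
  Batalin-Vilkovisky cohomology of the spinning particle with flat
  target, in every degree and every spacetime dimension. Dividing by
  an acyclic ideal leaves a mapping cone over the light-cone, and one
  long exact sequence replaces the spectral sequences of earlier
  proofs.
\end{abstract}

Felder and Kazhdan \cite{FK} proposed, as an axiom for the
Batalin-Vilkovisky (BV) formalism, that there be no cohomology in
negative degree once the ghosts are set to zero. In 2015, Getzler
\cite{flat} found that the spinning particle \cite{spinning} violates
this axiom. He calculated its BV cohomology, which is nonzero in every
negative degree. Boffo and Cederwall \cite{BC} have since traced these
classes to a reducibility of the constraints.

The original calculation, like its extension to curved targets
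\cite{curved}, follows a spectral sequence through three
differentials. The shortest proof known to us is Getzler's recent one
\cite[Section~2]{Moyal}. It starts from the Hamiltonian BRST complex,
which is related to the BV complex by a theorem of Barnich and
Grigoriev \cite{BG}, and separates it into an ideal and a quotient.
The quotient is handled by Lie superalgebra cohomology. The ideal
again requires a spectral sequence with three differentials, beginning
with the Koszul complex of both constraints, after which the surviving
classes are lifted to cocycles.

We show that neither the spectral sequence nor the separation is
needed. The reparametrization ghost $c$ and the antifield $e^+$ of the
graviton are odd, and their differentials $\gamma^2$ and $-\half p^2$
are not zero-divisors. Hence all four may be set to zero at the
outset. What is left is the mapping cone of the supersymmetry
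generator, and its long exact sequence gives all degrees at once.
Explicit cocycles serve only to name the classes.

These cocycles, their construction by inverting $\gamma$, and the
identity \eqref{w} are due to Getzler, as are the use of the Koszul
differential $p\cdot\theta$ and the cancellation of $c$ against
$\gamma^2$, which in his proofs comes at a later stage. Our
contribution is to make both cancellations first, and to calculate
directly on the light-cone (Lemma~\ref{koszul}). We also supply a
ghost term missing from the cocycles of degree $0$ in \cite{flat}. The
proof uses no theorem from the papers cited. We do not discuss the Lie
bracket on the cohomology.

\section{The Batalin-Vilkovisky cohomology and the axiom of Felder and
  Kazhdan}

Consider a theory with one independent variable $t$. Each field $\Phi$
has an antifield $\Phi^+$, of opposite parity and ghost number
$-1-\gh(\Phi)$. Throughout, degree means ghost number, signs are
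governed by parity, and scalars are complex.

Let $\A$ be the commutative superalgebra of differential expressions
in the fields and antifields, with no explicit dependence on $t$, and
let $\p$ be the total derivative. We write $\int a\,dt$ for the image
of $a$ in $\F=\A/\p\A$. A solution of the classical master equation
gives a differential $\s$ on $\A$, which is an odd derivation of
degree $1$ commuting with $\p$. The BV cohomology is $H^*(\F,\s)$.

If $a$ involves derivatives of order at most $\ell$, the coefficient
of $\p^{\ell+1}\Phi$ in $\p a$ is the partial derivative of $a$ with
respect to $\p^\ell\Phi$, and likewise for antifields. By descending
induction on $\ell$, only constants are killed by $\p$. Thus there is
an exact sequence of complexes
\begin{equation}
  \label{short}
  0 \longrightarrow \A/\CC \xrightarrow{\ \p\ } \A \longrightarrow \F
  \longrightarrow 0 .
\end{equation}

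Let $\I$ be the ideal generated by the fields of positive degree and
their derivatives. In the form given in \cite{flat}, the axiom of
Felder and Kazhdan asks that $H^{-k}(\A/(\p\A+\I),\s)$ vanish for all
$k>0$.

\section{The spinning particle and its general covariance}

The target is $\RR^d$, with a non-degenerate inner product $\eta$
which we use to raise, lower and contract indices. The fields of
degree $0$ are $x^\mu$, $p_\mu$, $e$ (even) and $\theta^\mu$, $\psi$
(odd). The ghosts $c$ (odd) and $\gamma$ (even) have degree $1$. Let
$\CO$ be the algebra of polynomials, smooth functions, analytic
functions or power series in the $x^\mu$; the choice is immaterial.
Elements of $\A$ are polynomials over $\CO$ in all other variables.
With $q=p\cdot\theta$, the action is
\begin{align*}
  S &= p\cdot\p x - \half\theta\cdot\p\theta - \half ep^2 + \psi q
      + ( \p e^+ - x^+\cdot p ) c \\
    &\quad + ( \p\psi^+ + \theta^+\cdot p - x^+\cdot\theta
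      + 2e^+\psi ) \gamma - c^+\gamma^2 .
\end{align*}
To display its differential, we arrange the fields and antifields in
pairs $(z,\bar z)$:
\begin{equation}
  \label{table}
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{|c|c||c|l|} \hline
    z & \s z & \bar z & \multicolumn{1}{c|}{\s\bar z} \\ \hline
    x & -pc-\theta\gamma & p^+
      & \p x - ep + \psi\theta - x^+c + \theta^+\gamma \\
    p & 0 & -x^+ & \p p \\
    \theta & -p\gamma & \theta^+ & \p\theta + \psi p - x^+\gamma \\
    c & \gamma^2 & -e & \p c - 2\psi\gamma \\
    \gamma & 0 & \psi & \p\gamma \\
    e^+ & -\half p^2 & c^+ & \p e^+ - x^+\cdot p \\
    \psi^+ & 2e^+\gamma - q & \gamma^+
      & \p\psi^+ + \theta^+\cdot p - x^+\cdot\theta + 2e^+\psi
        - 2c^+\gamma \\ \hline
  \end{array}
\end{equation}

Following \cite{flat}, let $\g$ be the odd derivation commuting with
$\p$ such that $\g z=\bar z$ and $\g\bar z=0$. In each row, the last
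entry is $\p z-\g(\s z)$. Thus the identity
\begin{equation*}
  \s\g + \g\s = \p ,
\end{equation*}
which expresses general covariance, holds on the variables $z$. Since
$\g^2=0$, both sides are derivations commuting with $\g$ and $\p$, so
it holds on $\A$.

It follows that $b\mapsto\int\g b\,dt$ induces a map
$H^{j+1}(\A/\CC,\s)\to H^j(\F,\s)$, the transgression. For a cocycle
$b$ we have $\s(\g b)=\p b$, so this map is a right inverse of the
connecting map of \eqref{short}. We obtain isomorphisms
\begin{equation}
  \label{split}
  H^j(\A,\s) \oplus H^{j+1}(\A/\CC,\s) \cong H^j(\F,\s) , \qquad
  (a,b) \mapsto \tint (a+\g b)\,dt .
\end{equation}
Setting all variables to zero retracts the complex $\A$ onto $\CC$, so
$H^*(\A/\CC,\s)=H^*(\A,\s)/\CC$. It therefore suffices to calculate
$H^*(\A,\s)$.

\section{Elimination of contractible pairs}

The undifferentiated variables $z$ generate a subcomplex
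\begin{equation*}
  \B = \CO[p,\theta,c,\gamma,e^+,\psi^+] \subset \A ,
\end{equation*}
the Hamiltonian BRST complex. The first lemma is an instance of the
reduction to the target in \cite{BG}; its proof is the usual argument
with contractible pairs \cite{BBH}.

\begin{lemma}
  \label{jets}
  The inclusion $\B\to\A$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
  The algebra $\A$ is freely generated over $\B$ by the variables
  $\p^\ell\bar z$ and $\p^{\ell+1}z$, $\ell\ge0$. By \eqref{table},
  $\s(\p^\ell\bar z)-\p^{\ell+1}z$ is a polynomial in derivatives of
  order at most $\ell$. After a triangular change of variables, we may
  therefore take the elements $y=\p^\ell\bar z$ and $\s y$ as free
  generators. Then $\A=\B\otimes\CC[y,\s y]$ as a complex. On the
  second factor, the anticommutator of $\s$ with the odd derivation
  $\s y\mapsto y\mapsto0$ multiplies each monomial by its length, so
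  this factor has cohomology $\CC$.
\end{proof}

The second lemma is a form of a standard fact about Koszul complexes.
It removes a pair $(y,\s y)$ even when $\s y$ is not a coordinate.

\begin{lemma}
  \label{pair}
  Let $y$ be a homogeneous odd element of a differential graded
  commutative superalgebra $(E,\s)$. If $\s y$ is not a zero-divisor
  in $E/yE$, then $E\to E/(y,\s y)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
  Every element of the ideal $(y,\s y)$ has the form $ya+\s(yb)$. If
  it is a cocycle, then $(\s y)a=y\,\s a$. Hence $a\in yE$ and $ya=0$.
  Thus the ideal is acyclic.
\end{proof}

In particular, we may always divide $\B$ by $(c,\gamma^2)$.

\section{The cohomology of the spinning particle: $d=0$}

When $d=0$, we have $q=p^2=0$, and $\B$ contains the following
cocycles of degree $-k$:
\begin{align*}
  \alpha_k &= (\psi^+)^{k+1}\gamma + 2(k+1)(\psi^+)^ke^+c ,
  \quad k\ge-1 , &
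  \beta_k &= (\psi^+)^{k-1}e^+ , \quad k\ge1 .
\end{align*}

\begin{theorem}[Getzler]
  If $d=0$, the classes of $1$, $\alpha_k$ and $\beta_k$ form a basis
  of $H^*(\A,\s)$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{jets} and~\ref{pair}, we may work in
  $\B/(c,\gamma^2)$. It has a basis consisting of the products of
  powers of $\psi^+$ with $1$, $\gamma$, $e^+$ and $e^+\gamma$. The
  differential sends $(\psi^+)^k$ to $2k(\psi^+)^{k-1}e^+\gamma$ for
  $k\ge1$, and kills the other basis elements. The elements left
  unpaired are the images of $1$, $\alpha_k$ and $\beta_k$.
\end{proof}

Combining this with \eqref{split} gives the BV cohomology.

\begin{corollary}
  If $d=0$, the integrals of $1$, $\alpha_k$, $\beta_k$, $\g\alpha_k$
  and $\g\beta_k$ form a basis of $H^*(\F,\s)$.
\end{corollary}

\section{The cohomology of the spinning particle: $d>0$}

Let $\Lambda=\CO[p,\theta]$. Since $d>0$ and $\Lambda$ is free over
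$\CC[p]$, the element $p^2$ is not a zero-divisor. For $v\in\Lambda$
we have $\s v=-\gamma\Q v-c\Q^2v$, where
\begin{align*}
  \Q &= \theta^\mu\frac{\p}{\p x^\mu} + p^\mu\frac{\p}{\p\theta^\mu} , &
  \Q^2 &= p^\mu\frac{\p}{\p x^\mu} .
\end{align*}
The odd derivation $\Q$ kills $p^2$, and
\begin{equation}
  \label{susy}
  \Q(qv) + q\Q v = p^2v .
\end{equation}
Hence $\Q$ acts on the algebra $M=\Lambda/(p^2)$ of the light-cone,
and on $M/qM$. Let $\R$ be the complex $\Q:M/qM\to M/qM$, placed in
degrees $0$ and $1$.

Let $\Om=\theta^1\dots\theta^d$, and for $f\in\CO$ put
$w_f=\eta^{\mu\nu}(\p f/\p x^\mu)(\p\Om/\p\theta^\nu)$. Since
$\theta^\mu\Om=0$ and
$\theta^\mu\,\p\Om/\p\theta^\nu=\delta^\mu_\nu\Om$, we have
\begin{equation}
  \label{w}
  q\Om = 0 , \qquad \Q^2(f\Om) = qw_f .
\end{equation}
As $q$ is odd, multiplication by $q$ is a differential on $M$. Denote
its cohomology by $H(M,q)$.

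\begin{lemma}
  \label{koszul}
  The map $(f,g)\mapsto f\Om+\Q(g\Om)$ induces an isomorphism
  $\CO\oplus\CO\cong H(M,q)$.
\end{lemma}
\begin{proof}
  On the part of $\Lambda$ of degree $i$ in $p$ and $j$ in $\theta$,
  the anticommutator of $q$ with $\p^2/\p p_\mu\p\theta^\mu$ is
  multiplication by $i+d-j$. This number is positive except on
  $\CO\Om$, so
  \begin{equation}
    \label{kernel}
    \ker( q:\Lambda\to\Lambda ) = \CO\Om \oplus q\Lambda .
  \end{equation}
  By \eqref{susy}, every $n$ in this kernel satisfies $q\Q n=p^2n$. In
  particular, $f\Om+\Q(g\Om)$ is a cocycle in $M$.

  Suppose that $m\in\Lambda$ represents a cocycle in $M$, so that
  $qm=p^2n$ for some $n$. Multiplying by $q$ gives $qn=0$, and hence
  $q(m-\Q n)=0$. Applying \eqref{kernel} to $n$ and to $m-\Q n$, we
  find that $m\equiv f\Om+\Q(g\Om)$ modulo the $\Q$-invariant ideal
  $(q,p^2)$. This proves surjectivity.

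  Suppose that $f\Om+\Q(g\Om)=qm+p^2n$. Multiplying by $q$ and
  cancelling $p^2$ gives $g\Om=qn$, so that $g=0$ and $qn=0$ by
  \eqref{kernel}. Then $f\Om=q(m+\Q n)$, so $f=0$ too.
\end{proof}

Next, we write down the cocycles which appear in the theorem. For
$v\in\Lambda$ and $k\ge-1$, let
\begin{equation*}
  T_k(v) = (\psi^+)^{k+1}(\gamma v+c\Q v) + 2(k+1)(\psi^+)^ke^+cv
  \in \B^{-k} .
\end{equation*}
In the localization $\B[\gamma^{-1}]\supset\B$, the Leibniz rule gives
\begin{equation}
  \label{pole}
  \s\bigl( (\psi^+)^{k+1}cv\gamma^{-1} \bigr)
  = T_k(v) + (k+1)(\psi^+)^kcqv\gamma^{-1} .
\end{equation}
Let $k\ge0$, and let $u,a\in\Lambda$ satisfy $\Q u=qa$. By \eqref{w}
and \eqref{pole}, the following coboundaries in $\B[\gamma^{-1}]$ have
no pole, and so are cocycles in $\B$:
\begin{align*}
  \xi^1(v) &= \s\bigl( cv\gamma^{-1} \bigr) = T_{-1}(v) , \\
  \xi^0(u) &= \s\bigl( cu\gamma^{-2} - \psi^+ca\gamma^{-1} \bigr)
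             = u - T_0(a) , \\
  \alpha_k(f) &= \s\bigl( (\psi^+)^{k+1}cf\Om\gamma^{-1} \bigr)
                = T_k(f\Om) , \\
  \zeta_k(f) &= \s\bigl( (k+1)(\psi^+)^kf\Om\gamma^{-1}
               + (\psi^+)^{k+1}cw_f\gamma^{-1} \bigr) \\
           &= -(k+1)(\psi^+)^k\Q(f\Om)
             + 2k(k+1)(\psi^+)^{k-1}e^+f\Om + T_k(w_f) .
\end{align*}
Every class in $H^0(\R)$ has a representative $u$ with
$\Q u\in q\Lambda$: if $\Q u=qa+p^2b$, replace $u$ by $u-qb$ and use
\eqref{susy}. Choose a pair $(u,a)$ for each element of a basis of
$H^0(\R)$, including the pair $(1,0)$, and extend $\xi^0$ linearly.
The theorem holds for any such choice.

\begin{theorem}[Getzler]
  If $d>0$, then
  \begin{equation*}
    H^{-k}(\A,\s) =
    \begin{cases}
      \{ \alpha_k(f) + \zeta_k(g) \mid f,g\in\CO \} & k>0 , \\[3pt]
      \{ \alpha_0(f) + \xi^0(u) \mid f\in\CO ,\ u\in H^0(\R) \}
      & k=0 , \\[3pt]
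      \{ \xi^1(v) \mid v\in H^1(\R) \} & k=-1 , \\[3pt]
      0 & k<-1 ,
    \end{cases}
  \end{equation*}
  and each cohomology class determines its parameters uniquely.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{jets}, and then Lemma~\ref{pair} with $y=c$ and
  with $y=e^+$. The last step is allowed because $p^2$ is not a
  zero-divisor in $\Lambda[\psi^+,\gamma]/(\gamma^2)$. This replaces
  $\A$ by
  \begin{equation*}
    \C = \B/(c,\gamma^2,e^+,p^2) = M[\psi^+] \oplus \gamma M[\psi^+] ,
    \qquad \s = - q\frac{\p}{\p\psi^+} - \gamma\Q .
  \end{equation*}
  Let $K$ be the complex $M[\psi^+]$ with differential
  $-q\,\p/\p\psi^+$. The connecting map of
  $0\to\gamma K\to\C\to K\to0$ is $-\Q$, so there are exact sequences
  \begin{equation}
    \label{cone}
    0 \longrightarrow \coker\bigl( \Q|_{H^{-k-1}(K)} \bigr)
    \xrightarrow{\ \gamma\ } H^{-k}(\C) \longrightarrow
    \ker\bigl( \Q|_{H^{-k}(K)} \bigr) \longrightarrow 0 .
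  \end{equation}

  The complex $K$ vanishes in positive degree. On $H^0(K)=M/qM$, the
  kernel and cokernel of $\Q$ are $H^0(\R)$ and $H^1(\R)$. For $j>0$,
  Lemma~\ref{koszul} identifies $H^{-j}(K)=(\psi^+)^jH(M,q)$ with
  $\CO\oplus\CO$, and by \eqref{w}, $\Q$ acts as $(f,g)\mapsto(0,f)$.
  Its kernel and cokernel are thus copies of $\CO$, represented by
  $(\psi^+)^j\Q(g\Om)$ and $(\psi^+)^jf\Om$ respectively.

  It remains to recognize the cocycles. The image of $T_k(v)$ in $\C$
  is $\gamma(\psi^+)^{k+1}v$. Hence the left-hand term of \eqref{cone}
  is parametrized bijectively by $\alpha_k(f)$ if $k\ge0$, and by
  $\xi^1(v)$ if $k=-1$. The images of $\zeta_k(g)$ and $\xi^0(u)$ in
  $K$ are $-(k+1)(\psi^+)^k\Q(g\Om)$ and $u$, and these parametrize
  the right-hand term bijectively, for $k>0$ and $k=0$ respectively.
\end{proof}

The statement differs from that of \cite[Section~7]{flat} in two
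details, both in degree $0$. First, the cocycles $\zeta_0(g)$ are
listed there as well. They add no further classes, in agreement with
\cite{Moyal}: indeed, $\zeta_0(g)=u-T_0(a)$ for $u=-\Q(g\Om)$ and
$a=-w_g$. Second, $\xi^0(u)$ is defined there to be $u$, which is a
cocycle only if $\Q u$ vanishes in $\Lambda$, and not merely in
$M/qM$. The term $T_0(a)$ corrects this. For example, the dilatation
$u=x\cdot p$ has $\Q u=q$, and its cocycle is
$x\cdot p-\psi^+\gamma-2e^+c$.

Write $\tilde\alpha_k=\g\alpha_{k-1}$, $\tilde\zeta_k=\g\zeta_{k-1}$
and $\tilde\xi^{i-1}=\g\xi^i$ for the transgressions. By
\eqref{split}, the theorem gives the BV cohomology, again with unique
parameters.

\begin{corollary}
  If $d>0$, then
  \begin{equation*}
    H^{-k}(\F,\s) =
    \begin{cases}
      \bigl\{ \int \bigl( \alpha_k(f) + \zeta_k(g)
      + \tilde\alpha_k(\tilde f) + \tilde\zeta_k(\tilde g) \bigr)\,dt
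      \bigr\} & k>1 , \\[5pt]
      \bigl\{ \int \bigl( \alpha_1(f) + \zeta_1(g)
      + \tilde\alpha_1(\tilde f) + \tilde\xi^{-1}(\tilde u) \bigr)\,dt
      \bigr\} & k=1 , \\[5pt]
      \bigl\{ \int \bigl( \alpha_0(f) + \xi^0(u) + \tilde\xi^0(v)
      \bigr)\,dt \bigr\} & k=0 , \\[5pt]
      \bigl\{ \int \xi^1(v)\,dt \bigr\} & k=-1 , \\[5pt]
      0 & k<-1 ,
    \end{cases}
  \end{equation*}
  where $f,g,\tilde f,\tilde g\in\CO$, $u\in H^0(\R)$,
  $\tilde u\in H^0(\R)/\CC$ and $v\in H^1(\R)$.
\end{corollary}

Thus, for every $d\ge0$, the BV cohomology is nonzero in all negative
degrees. The failure of the axiom itself may be seen directly from the
relation $q\Om=0$, as in \cite{BC}. (When $d=0$, take $\Om=1$.) This
relation makes $(\psi^+)^k\Om$ a cocycle modulo $\I$. Consider the
homomorphism $\A\to\CC[\theta,\psi^+]$ which sets all other variables,
including all derivatives, to zero. It kills $\I$ and $\p\A$, and by
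\eqref{table} it kills $\s\A$, but it does not kill $(\psi^+)^k\Om$.
Hence $H^{-k}(\A/(\p\A+\I),\s)\ne0$ for every $k>0$.

\end{document}
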